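# A short proof that orientation data is invariant under mutation

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1 Motivation of the paper

To define the motivic Donaldson–Thomas invariants of a 3-Calabi–Yau category, Kontsevich and Soibelman [KS] need a square root of the superdeterminant of $\mathrm{Ext}^\bullet(M,M)$, chosen compatibly with exact triangles as $M$ varies. Such a choice is called *orientation data*, and a quiver with potential supplies one. The vertices of the quiver are the objects $E_0,\dots,E_n$ of a minimal Calabi–Yau $A_\infty$-category $\mathcal C$. An endomorphism of a twisted object is a matrix with entries in $\mathcal C$, and one takes the superdeterminant of the space of matrices with entries in $\mathcal C^{\ge2}$. We call this square root $o_{\mathcal C}$.

The recipe refers to the generators $E_i$. Mutation at the vertex $0$ replaces them by

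$$T_0=E_0[-1],\qquad T_i=\mathrm{cone}\big(U_i\otimes E_0[-1]\to E_i\big)\quad(i\neq0),\tag{1}$$

where $U_i=\mathcal C^1(E_0,E_i)$ and the map is evaluation. A minimal model $\mathcal C'$ for the new generators gives a second choice $o_{\mathcal C'}$ on the same triangulated category. Conjecture 12 of [KS] predicts that the two are isomorphic for a *cluster collection*, that is, when the quiver has no loops or 2-cycles.

The main theorem of Davison's thesis [D, Corollary 8.2.3 and Theorem 8.3.2] proves this conjecture. It also covers every spherical collection for which $m_3$ vanishes on chains $E_0\to E_i\to E_0\to E_i$. We prove both statements by elementary linear algebra, as Theorem 5.2.

Davison gives two proofs. The first assumes that no cubic term of the potential passes through $0$. It computes minimal models for the mutated category and for the transported bimodule $\mathcal C^{\ge2}$, and then compares Lagrangian sub-bimodules. The second is general. It encodes orientation data by constructible functions satisfying a cocycle condition, deduces that they are determined by their values on generators, and evaluates an obstruction class at the extensions (1). Kidwai and Williams [KW] extend the theorem to some collections that are not cluster collections, and Shi [Sh] treats local $\mathbb P^2$ by an explicit calculation.

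Our proof uses no bimodules, cocycle condition, obstruction class or constructible decomposition, and it computes no minimal model. The twisting of an object is triangular, so determinants do not see it and it can be set to zero. The square root does not depend on the Lagrangian subspace used to define it, so we may choose an upper triangular one. With that choice, only the differentials $\mathrm{End}^1(T_i)\to\mathrm{End}^2(T_i)$ remain to be examined, and they vanish. The resulting isomorphism is regular on each scheme of twisted objects, and not merely constructible.

Several ingredients are known. Independence of the Lagrangian is a form of a standard fact about odd symplectic spaces [KV, Theorem 4], and it appears in [D, Section 8.1] as motivation for the comparison of bimodules. The final calculation of the differential on $\mathrm{End}(T_i)$ is the one in Davison's second proof. The use of a quadratic form to measure orientation data, as in our last section, comes from [KS] and [D]. Our contribution is the direct passage from this calculation to all twisted objects.

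One sentence of [D] needs correcting. Theorem 8.3.2 there ends by asserting that the hypothesis on $m_3$ can be dropped if the field contains $\sqrt{-1}$. This is false, even over $\mathbb C$. We give a counterexample, and replace the assertion by a necessary and sufficient condition.

### 1.2 Structure of the paper

Section 2 works out a small example, which shows what can obstruct invariance and provides the counterexample. Section 3 recalls twisted objects. Section 4 defines the square roots and proves two lemmas about them. Section 5 proves the main theorem. Section 6, which the main theorem does not use, gives the exact criterion and applies it to the conifold.

### 1.3 Notation and conventions

The field $k$ has characteristic zero. Complexes have finite total dimension over $k$, or are finite free over a commutative $k$-algebra. Bases are homogeneous, and $|v|$ is the degree of $v$.

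A basis $v_1,\dots,v_m$ of a graded module $V$ gives a generator $[v_1]\cdots[v_m]$ of the super line $\mathrm{sDet}(V)$, whose parity is that of $m$. The symbols $[v]$ anticommute. A change of basis with matrix $g_p$ in degree $p$ multiplies the generator by $\prod_p\det(g_p)^{(-1)^p}$.

A quasi-isomorphism $f:V'\to V$ induces an isomorphism $\mathrm{sDet}(f)$, compatible with base change [KM]. Over a field it is the usual identification through cohomology. We need only the following case of its definition. If the $x_i$ form a basis of $V'$, and the $fx_i,u_j,du_j$ form a basis of $V$, then

$$\mathrm{sDet}(f):\ \prod_i[x_i]\longmapsto\prod_i[fx_i]\prod_j[u_j][du_j].\tag{2}$$

A *square root* of a line $\mathcal D$ is a super line $\mathcal G$ with an isomorphism $\phi:\mathcal G^{\otimes2}\to\mathcal D$. An isomorphism of square roots is an isomorphism of super lines whose square commutes with the maps $\phi$. Over a field, two square roots with generators $g,g'$ are therefore isomorphic exactly when they have the same parity and $\phi(g\otimes g)/\phi'(g'\otimes g')$ is a square.

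## 2. A basic example

Take the quiver with two vertices and one arrow in each direction, with potential $W=c(a\bar a)^2$ for some $c\in k$. Both objects of the associated category $\mathcal C$ are spherical: their self-extensions are one-dimensional in degrees $0$ and $3$, and zero otherwise. The morphisms of degree one are spanned by $a:E_0\to E_1$ and $\bar a:E_1\to E_0$, and those of degree two by their duals. The product $m_3(a,\bar a,a)$ is nonzero exactly when $c\ne0$.

The object $T_1$ is $E_1\oplus E_0$ twisted by $a$. Its endomorphism complex is

$$k^2\xrightarrow{d^0}k^2\xrightarrow{d^1}k^2\xrightarrow{d^2}k^2 .$$

The image of $d^0$ is $ka$, so $d^0$ and its dual $d^2$ have rank one. In the middle, $d^1a=0$ and $d^1\bar a=\pm m_3(a,\bar a,a)$.

At $T_1$, the line $o_{\mathcal C}$ is the superdeterminant of the last two terms of this complex, so it is even. The line $o_{\mathcal C'}$ is the superdeterminant of $\mathrm{Ext}^{\ge2}(T_1,T_1)$. If $c=0$, this space has dimension two and the parities agree. If $c\neq0$, then $T_1$ is spherical and the space has dimension one. The two square roots then have opposite parities, so they are not isomorphic over any field.

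For $c\ne0$ the mutated collection has the same shape as the original one. Indeed, $\mathrm{Hom}(E_0,T_1)$ is one-dimensional in degrees $0,1,2,3$, and its only nonzero differential is $\mathrm{id}\mapsto\pm a$. Hence $\mathrm{Ext}^\bullet(T_0,T_1)$ lies in degrees $1$ and $2$. Both collections are spherical, both come from quivers, and they generate the same category. This contradicts the last sentence of [D, Theorem 8.3.2]. The dimension count given there omits the summand $\mathrm{Hom}^1(E_i,U_i\otimes E_0)$, which here is $k\bar a$.

The discrepancy comes from $d^1$. We will show that nothing else can cause one.

## 3. Background on twisted objects

**Definition 3.1.** A *self-dual complex* is a complex $H$ with a nondegenerate symmetric bilinear form, pairing $H^p$ only with $H^{3-p}$, such that

$$\langle dx,y\rangle=-(-1)^{|x|}\langle x,dy\rangle.\tag{3}$$

In particular, the orthogonal complement of a subcomplex is a subcomplex.

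A *Calabi–Yau category* will mean a unital $A_\infty$-category $\mathcal C$ with finite-dimensional morphism spaces and nondegenerate symmetric pairings $\mathcal C^p(X,Y)\times\mathcal C^{3-p}(Y,X)\to k$ for which the operations $m_j$ are cyclic. We write $b_j$ for the operations on the shifted morphism spaces; they agree with the $m_j$ up to sign. For the standard constructions with twisted objects recalled below, see [Se, Section 3].

A *twisted object* $M=(\tau,\alpha)$ is a finite sequence $\tau$ of shifts of objects of $\mathcal C$, with a strictly upper triangular matrix $\alpha$ of degree one satisfying $\sum_j b_j(\alpha,\dots,\alpha)=0$. For fixed $\tau$, the solutions form an affine scheme $\mathfrak V_\tau$. Twisted objects form an $A_\infty$-category $\mathrm{tw}(\mathcal C)$ whose morphisms are matrices. The differential of $\mathrm{End}(M)$ is

$$d_\alpha x=\sum_{p,q\ge0}b_{p+1+q}(\alpha^{\otimes p},x,\alpha^{\otimes q}).\tag{4}$$

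The pairing on $\mathrm{End}(M)$ is the supertrace of the pairing on entries, and does not involve $\alpha$. Cyclicity turns the $(p,q)$ term of $\langle d_\alpha x,y\rangle$ into the $(q,p)$ term of $\langle x,d_\alpha y\rangle$. The sign is the one in (3), since $\alpha$ has shifted degree zero. Thus $\mathrm{End}(M)$ is self-dual.

**Definition 3.2.** A *minimal model* for objects $T_0,\dots,T_n$ of $\mathrm{tw}(\mathcal C)$ consists of a Calabi–Yau category $\mathcal C'$ with $m_1=0$ and objects $E'_0,\dots,E'_n$, and an $A_\infty$-functor $F:\mathcal C'\to\mathrm{tw}(\mathcal C)$ with $F(E_i')=T_i$. The linear term $F_1$ must be a quasi-isomorphism on morphism spaces and must preserve the pairings.

Such models exist by the cyclic minimal model theorem [Ka]. One is chosen in order to state the problem, and our results hold for every choice.

The functor $F$ extends to twisted objects. If $M=((E'_{i_s}[n_s])_s,\alpha)$, then $FM$ is the sequence $(T_{i_s}[n_s])_s$ twisted by $\sum_{p\ge1}F_p(\alpha^{\otimes p})$. It becomes an object of $\mathrm{tw}(\mathcal C)$ when block matrices are read as matrices. The induced quasi-isomorphism $\mathrm{End}(M)\to\mathrm{End}(FM)$ is

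$$f_\alpha x=\sum_{p,q\ge0}F_{p+1+q}(\alpha^{\otimes p},x,\alpha^{\otimes q}).\tag{5}$$

The objects (1) generate $\mathrm{tw}(\mathcal C)$, so for a mutation this extension is a quasi-equivalence.

## 4. Orientation data

### 4.1 Lagrangians and square roots

A *Lagrangian* in a self-dual complex $H$ is a graded subspace $L$ with $L=L^\perp$. It need not be a subcomplex. Put $\epsilon_p=(-1)^{p(p-1)/2}$, so that

$$\epsilon_{3-p}=-\epsilon_p,\qquad \epsilon_p\epsilon_{p+1}=(-1)^p.\tag{6}$$

Let $e_1,\dots,e_m$ be a basis of $L$, and choose homogeneous vectors $e_i^*\in H$ with $\langle e_i,e_j^*\rangle=\delta_{ij}$. Duality identifies $\mathrm{sDet}(L)$ with $\mathrm{sDet}(H/L)$ by $\prod[e_i]\mapsto\prod\epsilon_{|e_i|}[e_i^*]$.

**Definition 4.1.** The square root of $\mathrm{sDet}(H)$ attached to $L$ is $\mathrm{sDet}(L)$, with the map

$$\phi_L:\mathrm{sDet}(L)^{\otimes2}\cong\mathrm{sDet}(L)\otimes\mathrm{sDet}(H/L)\cong\mathrm{sDet}(H).$$

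In bases,

$$\phi_L\Big(\big(\textstyle\prod_i[e_i]\big)^{\otimes2}\Big)=(-1)^{\binom m2}\prod_i\epsilon_{|e_i|}[e_i][e_i^*].\tag{7}$$

**Lemma 4.2.** *All Lagrangians in a self-dual complex $H$ over $k$ give isomorphic square roots.*

*Proof.* We compare $L$ with the Lagrangian $H^{\le1}$, which has the same dimension. Extend a basis $x_1,\dots,x_l$ of $L^{\le1}$ to a basis $x_1,\dots,x_m$ of $H^{\le1}$, and let $x_i^*$ be the dual basis of $H^{\ge2}$. Then $L$ has basis $x_1,\dots,x_l,x_{l+1}^*,\dots,x_m^*$.

Passing from $H^{\le1}$ to $L$ replaces the factor $\epsilon_{|x_i|}[x_i][x_i^*]$ of (7) by $\epsilon_{3-|x_i|}[x_i^*][x_i]$, for each $i>l$. These factors are equal by (6). ∎

We may therefore speak of *the* square root of $\mathrm{sDet}(H)$ attached to $H$, up to isomorphism.

**Lemma 4.3.** *Let $H=H'\oplus N$ be an orthogonal sum of self-dual complexes over $k$. Suppose that $N$ has a Lagrangian $\Lambda$ which is an acyclic subcomplex. Then $H'\hookrightarrow H$ is a quasi-isomorphism, under which the square roots attached to $H'$ and $H$ are isomorphic.*

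*Proof.* Choose a basis $u_j,du_j$ of $\Lambda$, with $1\le j\le l$. Choose $v_j\in N$ with $\langle du_i,v_j\rangle=\delta_{ij}$ and $\langle u_i,v_j\rangle=0$. By (3) we may take

$$(du_j)^*=v_j,\qquad u_j^*=-(-1)^{|u_j|}dv_j.$$

In particular the $u_j,du_j,v_j,dv_j$ form a basis of $N$, so $N$ is acyclic.

Let $L'\subset H'$ be a Lagrangian of dimension $m$, and use the Lagrangian $L'\oplus\Lambda$ of $H$. The parities agree. By (6), each $j$ adds to (7) the factor

$$-[u_j][dv_j][du_j][v_j]=-[u_j][du_j][v_j][dv_j].$$

The $l$ minus signs are cancelled by the prefactor, since $\binom{m+2l}2\equiv\binom m2+l\pmod 2$. By (2), the vector (7) for $L'\oplus\Lambda$ is thus the image of the vector (7) for $L'$. ∎

**Remark 4.4.** The signs in the duality isomorphism are left implicit in [D]. They must make it compatible with passage to cohomology, and for a Lagrangian with basis $u,du$ this says precisely that $\epsilon_p\epsilon_{p+1}=(-1)^p$. Any other solution multiplies every $\phi_L$ by $c^{\chi(L)}$, for a fixed $c\in k^\times$. Since $\chi(L)\equiv\dim L \pmod 2$, the choice does not affect whether two of these square roots are isomorphic.

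### 4.2 The construction of orientation data

For $M\in\mathrm{tw}(\mathcal C)$, let $L(M)\subset\mathrm{End}(M)$ consist of the matrices whose entries lie in $\mathcal C^{\ge2}$, with degrees measured before shifting. This is a Lagrangian, because $\mathcal C^{\ge2}$ is its own orthogonal complement in $\mathcal C$.

**Definition 4.5.** The square root $o_{\mathcal C}$ is given on each $\mathfrak V_\tau$ by applying Definition 4.1 to $L(M)$, where $M$ is the universal twisted object. For a minimal model $(\mathcal C',F)$ and $M\in\mathrm{tw}(\mathcal C')$, the pullback $F^*o_{\mathcal C}$ is the square root attached to $L(FM)$. It is regarded as a square root of $\mathrm{sDet}\,\mathrm{End}(M)$ through $\mathrm{sDet}(f_\alpha)$.

For the categories considered in [D, Section 6.4], which include those of quivers with potential, $o_{\mathcal C}$ is the orientation data defined there from the bimodule $\mathcal C^{\ge2}$. An isomorphism of orientation data is by definition a constructible isomorphism of the underlying square roots [D, Definition 6.2.2]. The statement to prove is therefore $F^*o_{\mathcal C}\cong o_{\mathcal C'}$.

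For quivers with potential, working with twisted objects instead of perfect modules loses nothing. The category $\mathrm H^0\mathrm{tw}(\mathcal C)$ has a bounded t-structure, and a triangulated category with a bounded t-structure is idempotent complete [LC].

## 5. Cluster mutations

**Proposition 5.1.** *Let $(\mathcal C',F)$ be a minimal model for any objects $T_0,\dots,T_n$ of $\mathrm{tw}(\mathcal C)$. Suppose that $d:\mathrm{End}^1(T_i)\to\mathrm{End}^2(T_i)$ is zero for every $i$. Then $F^*o_{\mathcal C}\cong o_{\mathcal C'}$ on every scheme $\mathfrak V_\tau$ of twisted objects over $\mathcal C'$.*

*Proof.* Write $\tau=(E'_{i_s}[n_s])_s$ and $\mathfrak V_\tau=\mathrm{Spec}\,R$. Let $M=(\tau,\alpha)$ be the universal object, and let $M_0=(\tau,0)$. Put

$$H'=\mathrm{End}(M_0),\qquad H=\mathrm{End}(FM_0)=\bigoplus_{s,t}H_{st},\qquad H_{st}=\mathrm{Hom}(T_{i_t}[n_t],T_{i_s}[n_s]).$$

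The map $f:H'\to H$ given by $F_1$ on each entry is an isometry and a quasi-isomorphism. Hence $H=f(H')\oplus N$, where $N=f(H')^\perp$ is a sum of acyclic complexes $N_{st}\subset H_{st}$. The form pairs $N_{st}$ perfectly with $N_{ts}$, and with no other summand.

*Step 1: the twisting can be removed.* As graded modules, $\mathrm{End}(M)=H'\otimes R$ and $\mathrm{End}(FM)=H\otimes R$. Their pairings and the Lagrangians $L(M)$ and $L(FM)$ do not depend on $\alpha$. We check that $\mathrm{sDet}(f_\alpha)$ does not either.

Choose a basis $x_i$ of $H'$ and a basis $u_j,du_j$ of $N$, with each vector lying in a single entry $(s,t)$. Let $D$ be the differential of $\mathrm{End}(FM)$. Since $\alpha$ is strictly upper triangular, (4) and (5) show that $D-d$ and $f_\alpha-f$ strictly increase $t-s$. Thus the vectors $f_\alpha x_i,u_j,Du_j$ are obtained from the basis $fx_i,u_j,du_j$ by a unitriangular matrix. By (2),

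$$\mathrm{sDet}(f_\alpha)=\mathrm{sDet}(f)\otimes R.$$

It therefore suffices to compare the two square roots over $k$, at $M_0$.

*Step 2: an upper triangular Lagrangian.* By Lemma 4.2, these are the square roots attached to $H'$ and $H$. Consider

$$\Lambda=\bigoplus_{s<t}N_{st}\ \oplus\ \bigoplus_sN_{ss}^{\ge2}.$$

This is a Lagrangian subcomplex of $N$. By hypothesis the differential of $N_{ss}$ vanishes in degree one, so $N_{ss}^{\ge2}$ is a direct summand of the acyclic complex $N_{ss}$. Hence $\Lambda$ is acyclic, and Lemma 4.3 applies. ∎

**Theorem 5.2.** *Let $\mathcal C$ be a minimal Calabi–Yau category with objects $E_0,\dots,E_n$, and let $(\mathcal C',F)$ be a minimal model for the mutated objects (1). Suppose that, for each $i\neq0$, one of the following holds.*

*(a) One of $\mathcal C^1(E_0,E_i)$ and $\mathcal C^1(E_i,E_0)$ is zero.*

*(b) The objects $E_0$ and $E_i$ are spherical, and $m_3(x_1,x_2,x_3)=0$ for all $x_1,x_3\in\mathcal C^1(E_0,E_i)$ and $x_2\in\mathcal C^1(E_i,E_0)$.*

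*Then $F^*o_{\mathcal C}\cong o_{\mathcal C'}$.*

*Proof.* We verify the hypothesis of Proposition 5.1. The differential of $\mathrm{End}(T_0)$ is zero by minimality. For $i\ne0$, the object $T_i$ is $E_i\oplus(U_i\otimes E_0)$, twisted by the evaluation $\lambda\in\mathrm{Hom}^1(U_i\otimes E_0,E_i)$. Since $\lambda$ cannot be composed with itself, for $x\in\mathrm{End}^1(T_i)$ we have

$$dx=b_2(\lambda,x)+b_2(x,\lambda)+b_3(\lambda,x,\lambda).\tag{8}$$

Assume (a). If $U_i=0$ then $\lambda=0$. Otherwise $\mathcal C^1(E_i,E_0)=0$, so $x$ has no component from $E_i$ to $U_i\otimes E_0$. Then $dx$ lies in $\mathrm{Hom}^2(U_i\otimes E_0,E_i)$, which is zero by duality.

Assume (b). The two diagonal blocks of $\mathrm{End}(T_i)$ vanish in degrees $1$ and $2$. So $x$ is off-diagonal, and the $b_2$ terms of (8), being diagonal of degree $2$, vanish. The $b_3$ term vanishes by hypothesis. ∎

A cluster collection satisfies (a) for every potential, so Conjecture 12 of [KS] follows. Case (b) gives the extension to spherical collections in [D, Theorem 8.3.2].

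## 6. The exact criterion, and examples

Return to arbitrary objects $T_i$ with a minimal model $(\mathcal C',F)$. By (3), the formula $q_i(x,y)=\langle dx,y\rangle$ defines a nondegenerate symmetric form on $\mathrm{End}^1(T_i)/\ker d$.

Call a nondegenerate symmetric form *neutral* if its rank $r$ is even and $(-1)^{r/2}$ times its determinant is a square. Hyperbolic forms are neutral, and neutrality is preserved by orthogonal sums and by change of sign.

**Theorem 6.1.** *We have $F^*o_{\mathcal C}\cong o_{\mathcal C'}$ if and only if every $q_i$ is neutral.*

*Proof.* Use the notation of Proposition 5.1. Step 1 there made no use of the hypothesis on $d$, so we again work at $M_0$.

The form $\langle dx,y\rangle$ on $N_{ss}^1/\ker d$ is $\pm q_{i_s}$, where the sign comes from the shift. Lift an orthogonal basis of each of these spaces. Call the resulting vectors $y_1,\dots,y_r$, and put $c_j=\langle dy_j,y_j\rangle\ne0$. The $y_j,dy_j$ span an acyclic self-dual subcomplex $P\subset N$.

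The orthogonal complement of $P$ in $N$ has zero differential in degree one on its diagonal entries. Step 2 applies to it, and identifies the square roots attached to $H$ and to $H'\oplus P$.

It remains to compare $H'$ with $H'\oplus P$. Use Lagrangians $L'$ and $L'\oplus P^1$. The parities agree exactly when $r$ is even. In that case, since $y_j^*=c_j^{-1}dy_j$, the vector (7) acquires the factor

$$(-1)^{r/2}\prod_jc_j^{-1}[y_j][dy_j].$$

By (2), the square roots on $\mathfrak V_\tau$ are isomorphic exactly when $\bigoplus_s\pm q_{i_s}$ is neutral. This holds for all $\tau$ if every $q_i$ is neutral. For the converse take $\tau=(E_i')$, for which $\mathfrak V_\tau=\mathrm{Spec}\,k$. ∎

**Corollary 6.2.** *Let $k$ be algebraically closed, and let $\mathcal C$ be minimal with spherical objects $E_0,\dots,E_n$. The mutation (1) preserves the square root if and only if, for all $i\ne0$,*

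$$\dim\mathrm{Ext}^1(T_i,T_i)\equiv\dim\mathcal C^1(E_0,E_i)\cdot\dim\mathcal C^1(E_i,E_0)\pmod 2.$$

*Proof.* Here neutral means of even rank. We have

$$\mathrm{End}^1(T_i)=\mathrm{Hom}^1(U_i\otimes E_0,E_i)\oplus\mathrm{Hom}^1(E_i,U_i\otimes E_0).$$

By (4), no coboundary has a component in the second summand, and $\mathrm{End}^0(U_i\otimes E_0)$ maps onto the first. So the rank of $q_i$ is the dimension of the second summand minus $\dim\mathrm{Ext}^1(T_i,T_i)$. ∎

In Section 2, with $c\neq0$, the two sides of this congruence are $0$ and $1$.

**Example 6.3.** The conifold quiver has arrows $x_1,x_2:E_0\to E_1$ and $y_1,y_2:E_1\to E_0$, with potential $W=x_1y_1x_2y_2-x_1y_2x_2y_1$. Neither hypothesis of Theorem 5.2 holds. The form $q_1$ is the nondegenerate quotient of $\langle b_3(\lambda,z,\lambda),z'\rangle$ on

$$\mathrm{Hom}^1(E_1,U_1\otimes E_0)=(U_1\otimes y_1)\oplus(U_1\otimes y_2).$$

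As in [D, Section 7.4], both summands are isotropic, because no term of $W$ contains the same $y_j$ twice. Hence $q_1$ is hyperbolic. Theorem 6.1 recovers Davison's result that this mutation preserves orientation data over any field of characteristic zero.
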